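\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Ps}{\mathbb P}
\newcommand{\Pd}{(\mathbb P^{g-1})^\vee}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{thm3}{Theorem 3}
\newtheorem*{thm4}{Theorem 4}
\theoremstyle{definition}
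\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}

\begin{document}

\title{Theta hyperplanes of singular canonical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the reduced local complete intersection canonical curves having finitely many limit theta hyperplanes, and we compute the limit cycle for all of them. For a general irreducible curve, finiteness holds exactly when the singularities are simple. If moreover the genus is at least $4$, the limit subscheme is independent of the smoothing exactly when the singularities are double points. The characterization fails for Gorenstein curves which are not local complete intersections.
\end{abstract}

\maketitle

\section{Introduction}

Theta characteristics have been extended to singular curves in several ways. Harris \cite{Ha} counted the even and the odd square roots of the dualizing sheaf. Cornalba \cite{Co} and Jarvis \cite{J} compactified the moduli space of theta characteristics over stable curves, and the fibers of this compactification are described in \cite{CC}. Piontkowski \cite{Pi} counted the torsion-free theta characteristics of a given local type, and showed that there are infinitely many theta characteristics when a singularity is not \emph{simple}, i.e.\ not of type $A_n$, $D_n$, $E_6$, $E_7$ or $E_8$.

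\smallskip

We are concerned with the projective side of the problem. Fix $g\ge3$. Let $H_g$ be the variety parametrizing the reduced Gorenstein canonical curves of $\Ps^{g-1}$ which are limits of smooth ones. Let $H_g^0$ be the dense open set of smooth curves all of whose odd theta characteristics have $h^0=1$. On such a curve, the squares of the sections of the odd theta characteristics define $N_g=2^{g-1}(2^g-1)$ hyperplanes. Let
$$J\subset H_g\times\Pd$$
be the closure of the resulting covering of $H^0_g$. The points of the fiber of $J$ over a curve $W$ are the \emph{theta hyperplanes} of $W$, and $W$ is \emph{theta-generic} if there are finitely many of them. A one-parameter smoothing $f$ of $W$ to curves of $H^0_g$ gives a limit subscheme $\theta_f(W)\in\Hilb_{N_g}\Pd$, with associated cycle $[\theta_f(W)]$. Every theta hyperplane lies on some $\theta_f(W)$. We consider three questions:
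\begin{itemize}
\item[(a)] which curves are theta-generic?
\item[(b)] what are the number and the multiplicities of their theta hyperplanes?
\item[(c)] when is $[\theta_f(W)]$, or $\theta_f(W)$ itself, independent of $f$?
\end{itemize}

Limits of theta hyperplanes were studied by Caporaso and Sernesi \cite{Ca,CS1,CS2}, who used them to recover a general curve from its odd theta characteristics. The work closest to ours is Pacini's \cite{Pa}. He proved that a general irreducible curve with nodes, cusps and tacnodes is theta-generic, and counted its theta hyperplanes. For curves with cusps and tacnodes he also found the multiplicities $4^{i-j}6^j3^k$.

Our first result treats all local complete intersection (l.c.i.) curves, with no assumption of generality or irreducibility. Here a theta characteristic is a rank $1$ torsion-free sheaf $F\simeq\mathcal Hom(F,\omega_W)$. We set $\kappa(F)=\dim\End F$. If $H^0(F)=\C s$, we denote by $H_F$ the hyperplane given by $s^2\in H^0(\omega_W)$. At a simple singularity $p$ with local ring $R$, the stalk $F_p$ is isomorphic to one of the rings $R'\supseteq R$ of Table \ref{tab}. We call $R'$ the \emph{type} of $F$ at $p$, and we denote the last entry of its row by $m(R')$ or $m(F_p)$.

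\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
$$\begin{array}{l|l|l|l}
R&R'&\dim R'/R&m(R')\\ \hline
\text{any}&R&0&1\\
A_n&A_{n-2k},\ \ 1\le k\le (n+1)/2&k&\binom{n+1}{k}\\
D_n&A_0\sqcup A_{n-1-2k},\ \ 1\le k\le n/2&k+1&2\binom nk\\
D_n,\ n\text{ odd}&A_1&(n-1)/2&2^{n-1}\\
D_n,\ n\text{ even}&A_1\sqcup A_0\ \text{(two rings)}&n/2&2^{n-1}\\
E_6&A_2;\ \ A_0&2;\ 3&27;\ 36\\
E_7&A_2\sqcup A_0;\ \ A_1;\ \ A_0\sqcup A_0&3;\ 3;\ 4&56;\ 63;\ 72\\
E_8&A_2;\ \ A_0&3;\ 4&120;\ 135
\end{array}$$
\caption{$A_0$ is a smooth point and $A_{-1}=A_0\sqcup A_0$. For $D_n\colon x(y^2-x^{n-2})=0$, the germ of $R'$ containing the branch $x=0$ is written first.}\label{tab}
\end{table}

\begin{thm1}
Let $W$ be a l.c.i.\ canonical curve, possibly reducible. The following are equivalent:
\begin{itemize}
\item[(i)] $W$ is theta-generic;
\item[(ii)] the cycle $[\theta_f(W)]$ does not depend on $f$;
\item[(iii)] the singularities of $W$ are simple, and $h^0(F)=1$ for every odd theta characteristic $F$ of $W$.
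\end{itemize}
If they hold, then:
$$[\theta_f(W)]=\sum_{F\ \mathrm{odd}}\Big(2^{1-\kappa(F)}\prod_{p\in\Sing W}m(F_p)\Big)[H_F].$$
\end{thm1}

When $W$ is irreducible with planar singularities, Proposition \ref{which} identifies its theta hyperplanes even if there are infinitely many.

On a general curve, the type of $F$ can be read off from $H_F$. For a branch $q$, let $c_q(R')$ be the order at $q$ of the conductor of $R'$ in its normalization. We say that a hyperplane has \emph{type $R'$ at $p$} if it meets every branch $q$ through $p$ with multiplicity $c_q(R)-c_q(R')$. Its total contact at $p$ is then $2\dim R'/R$. Let $\beta(R')$ be the number of branches of $R'$ minus the number of its closed points. Define $\eps(R')\in\{0,\pm1\}$, multiplicatively for disjoint unions, by:
$$\eps(A_n)=\operatorname{sign}\cos\tfrac{(n+1)\pi}4,\qquad \eps(D_n)=\eps(A_{n-1}),\qquad \eps(E_n)=n-7.$$

\begin{thm2}
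Fix any list of simple singularities. Let $W$ be a general irreducible canonical curve of genus $g$ with these singularities, and let $\wt g$ be the genus of its normalization. Then $W$ is theta-generic, and each theta hyperplane has a unique type $(R'_p)_{p\in\Sing W}$. The number of theta hyperplanes of a given type is
$$2^{\wt g+\beta-1}(2^{\wt g}-\eps),\qquad\text{where }\ \beta=\sum_p\beta(R'_p),\quad \eps=\prod_p\eps(R'_p),$$
and each of them has multiplicity $\prod_p m(R'_p)$.
\end{thm2}

The singularities $A_1,A_2,A_3$ give back the formulas of \cite[Theorems 2 and 3]{Pa}, with $3=\binom31$, $4=\binom41$ and $6=\binom42$. By Theorem 1, no further l.c.i.\ singularity can be allowed in Theorem 2.

For subschemes, question (c) has a different answer.

\begin{thm3}
Let $W$ be as in Theorem 2. The subscheme $\theta_f(W)$ is independent of $f$ if and only if $g=3$ or all the singularities of $W$ are double points. In the latter case, let $H$ be a theta hyperplane with contact $2k_p$ at the singular point $p$ of type $A_{n_p}$. Then the local ring at $H$ is a tensor product of cohomology rings of Grassmannians:
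$$\cO_{\theta_f(W),H}\simeq\bigotimes_p H^*(\Gr(k_p,n_p+1),\C).$$
\end{thm3}

This follows from Theorem \ref{scheme}, a criterion valid for every irreducible l.c.i.\ curve. In \cite[Theorem 1(ii)]{Pa}, independence of $f$ is stated in the Hilbert scheme for all theta-generic l.c.i.\ curves. The argument given there proves it for cycles, which is the implication (i)$\Rightarrow$(ii) of our Theorem 1. Theorem 3 shows that for subschemes it fails already for a general irreducible curve of genus $4$ with an ordinary triple point.

It is natural to ask whether Theorem 1 holds on the whole of $H_g$. It does not.

\begin{thm4}
For every $g\ge27$, there is a divisor of $H_g$ whose general point is an irreducible theta-generic curve with a singularity of multiplicity $18$ and embedding dimension $9$.
\end{thm4}

We do not classify the theta-generic curves which are not l.c.i.

Several ingredients of the proofs are known. The count of odd sheaves of a given type is due to Harris \cite{Ha}; see also \cite{Pi}. The numbers $m(R')$ are degrees of maps between local deformation spaces. Goryunov and Zakalyukin \cite{GZ} described these spaces, in the language of symmetric matrices, as quotients by reflection subgroups of Weyl groups, and the $m(R')$ are the indices of these subgroups. We include direct proofs of these counts and degrees, since we need to match them with the types of the hyperplanes.

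\smallskip

Section \ref{sec2} collects the facts that we need on torsion-free theta characteristics. Section \ref{sec3} gives the necessary conditions for finiteness, and Section \ref{sec4} treats general curves. In Section \ref{sec5} we compute multiplicities and local rings, and we complete the proofs of Theorems 1, 2 and 3. Theorem 4 is proved in Section \ref{sec6}.

\smallskip

Our conventions are as follows. The ground field is $\C$. Curves are projective, reduced, connected and Gorenstein, except that partial normalizations need not be connected or Gorenstein. Local rings of curves are analytic. The normalization is $\nu\colon W^\nu\to W$, the normalization of a ring $R$ is $\wt R$, and $\delta(R)=\dim\wt R/R$. We write $\Res_p$ for the sum of the residues at the points of $\nu^{-1}(p)$. Thus $\omega_{W,p}$ consists of the meromorphic forms $\eta$ such that $\Res_p(a\eta)=0$ for all $a\in\cO_{W,p}$. We set $G^D=\mathcal Hom(G,\omega_W)$. A property holds for a \emph{general} irreducible canonical curve with given singularities if it holds on a dense Zariski open subset of the locus of such curves in $H_g$. So the gluing data at the singular points are general, as well as the pointed normalization.

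\section{Review of theta characteristics of singular curves}\label{sec2}

\begin{Def}
A \emph{theta characteristic} of a curve, or of a germ of a curve, is a torsion-free sheaf $F$ of rank $1$ on every component, with a symmetric pairing $F\otimes F\to\omega$, written $(u,v)\mapsto uv$, which induces an isomorphism $F\simeq F^D$. On a curve, it is \emph{odd} if $h^0(F)$ is odd. A \emph{family} of theta characteristics is a flat coherent sheaf with a symmetric pairing into the relative dualizing sheaf, whose fibers are theta characteristics.
\end{Def}

Duality gives $\chi(F)=0$. We have $\mathcal End\,F=\pi_*\cO_{W_F}$ for a partial normalization $\pi\colon W_F\to W$, which has $\kappa(F)$ connected components. Two pairings on $F$ differ by a unit of $\End F$, and such a unit is a square, both on a curve and on a germ. Hence the pairing is unique up to isometry. On a curve, $F$ has $2^{\kappa(F)}$ isometries.

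The theta characteristics of the fibers of a family $\cW\to B$ form an algebraic stack $\cS$, locally of finite type over $B$. Indeed, flat coherent sheaves form such a stack, the pairings on a given sheaf form an affine scheme, and the remaining conditions are open. The groups of isometries are finite, so $\cS$ is a Deligne--Mumford stack. It is \'etale over the locus of smooth curves. A \emph{chart} at $F$ is the analytic germ of an \'etale neighbourhood of $F$ in $\cS$, and $\wh\cS_F$ is its completion.

\subsection{Limits and sections}

\begin{Lem}\label{limit}
Let $\cW\to\Spec\C[[t]]$ be a family of curves with smooth generic fiber and special fiber $W$. After a finite base change, every theta characteristic of the geometric generic fiber extends uniquely to a family of theta characteristics on $\cW$.
\end{Lem}

\begin{proof}
We may assume that the theta characteristic $L$ and its pairing are defined on the generic fiber. The surface $\cW$ is normal, and $\cW^0=\cW-\Sing W$ is regular. Extend $L$ to a line bundle on $\cW^0$. The pairing identifies $L^{\otimes2}$ with $\omega(\sum a_iW_i)$, where the $W_i$ are the components of $W$. After a base change of order $2$ the $a_i$ are even, and exactly one twist of $L$ by the $W_i$ makes the pairing perfect. Its direct image $\mathcal F$ on $\cW$ is reflexive and self-dual. It is Cohen--Macaulay, so it is flat with torsion-free special fiber, and $\mathcal Ext^1(\mathcal F,\omega)=0$. Therefore the special fiber is self-dual. Any extension has depth $2$ at $\Sing W$, hence is the direct image of its restriction to $\cW^0$. This gives uniqueness.
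\end{proof}

The next lemma is Mumford's argument \cite{M}; see also \cite{Ha}.

\begin{Lem}\label{skew}
Consider a family of theta characteristics over a germ $(U,0)$, and set $h=h^0(F_0)$. There is a skew-symmetric $h\times h$ matrix $\Psi$ over $\cO_U$, with $\Psi(0)=0$, whose kernel computes $H^0$ after any base change. In particular the parity is constant, and if $h=1$ the section of $F_0$ extends over $U$.
\end{Lem}

\begin{proof}
Choose a relative effective divisor $\Delta$ in the smooth locus with $H^0(F_0(-\Delta))=0$. The direct image of $F(\Delta)/F(-\Delta)$ is a vector bundle, on which the sum of the residues is a non-degenerate symmetric form. The direct images $V_1$ of $F(\Delta)$ and $V_2$ of $F/F(-\Delta)$ are Lagrangian subbundles, and their intersection computes $H^0$. If necessary, add a hyperbolic plane, with one isotropic line added to $V_1$ and the other to $V_2$. We may then assume that $V_1\cap V_2$ has even codimension in $V_2$ at $0$, so that there is a Lagrangian $V_3$ transverse to both. Now $V_1$ is the graph of a skew-symmetric map $V_2\to V_3=V_2^\vee$. Splitting off a maximal invertible block leaves $\Psi$.
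\end{proof}

\subsection{Deformations}
Let $F$ be a theta characteristic of a fiber $W$ of $\cW\to B$. For $p\in\Sing W$, let $B_p$ be the base of a formal versal deformation of $(W,p)$. The deformations of $F_p$ and its pairing over a given deformation of the germ have no infinitesimal isometries, and their tangent space embeds in $\operatorname{Ext}^1(F_p,F_p)$, which has finite dimension. By Schlessinger's criterion they are pro-represented by a formal scheme $S_p\to B_p$.

Over an Artin base, a square root of $\omega$ on an open subset of the smooth locus has a unique deformation, up to a unique isometry. So deformations of the stalks $F_p$ glue uniquely to a deformation of $F$, which is algebraic by GAGA. Thus:
\begin{equation}\label{glue}
\wh\cS_F=\wh B\times_{\prod B_p}\prod S_p .
\end{equation}

We call the family \emph{locally versal} if $\wh B\to\prod B_p$ is formally smooth at every point of $B$. Every curve is a fiber of such a family. A canonical curve satisfies $H^1(T_{\Ps^{g-1}}|_W)=0$, by the Euler sequence \cite[proof of Proposition 3.2]{Pa}, so the Hilbert scheme of $\Ps^{g-1}$ is locally versal near $W$. In particular, a canonical curve with smoothable singularities lies in $H_g$, and a l.c.i.\ one is a smooth point of $H_g$. Notice also that $H_g$ is open in its component of the Hilbert scheme: nearby curves are non-degenerate, hence have $h^0(\omega(-1))=1$, and the nowhere vanishing section extends.

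We say that $F_p$ is \emph{smoothable} if it extends to a deformation of $(W,p)$ over a smooth germ with smooth general fiber. If all the $F_p$ are smoothable and the family is locally versal, then by (\ref{glue}) the product of these deformations lifts formally to $\wh\cS_F$. Hence $F$ lies in the closure of the part of $\cS$ lying over smooth curves.

The following proposition rests on the classical description of theta characteristics of plane curves by symmetric matrices; see \cite{B}.

\begin{Prop}\label{planar}
If $p$ is a planar singularity, then $S_p$ is smooth and $F_p$ is smoothable. Hence, for a locally versal family of curves with planar singularities, $\cS$ is smooth of dimension $\dim B$, and its part lying over smooth curves is dense.
\end{Prop}

\begin{proof}
Let $P$ be the tensor product of $\C\{x,y\}$ with a local Artin algebra. Let $P/(\varphi)$ be a deformation of the germ, and identify its dualizing module with $\varphi^{-1}P/P$. If $\Phi$ is a symmetric matrix over $P$ with $(\det\Phi)=(\varphi)$, then $\coker\Phi$, with the pairing $u^t\Phi^{-1}v$, is a family of theta characteristics.

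We claim that every family $M$ has this form. Being flat with Cohen--Macaulay fiber, $M$ is the cokernel of an injective $r\times r$ matrix $\Phi_1$ with entries in the maximal ideal. The Cartier divisors $\det\Phi_1=0$ and $\varphi=0$ agree away from the origin, so they are equal. Multiplication by $\Phi_1^t$ identifies
$$M^D=\{w\in\varphi^{-1}P^r\mid\Phi_1^tw\in P^r\}/P^r$$
with $\coker\Phi_1^t$. Lift the pairing to a symmetric matrix $G$ with entries in $\varphi^{-1}P$. The matrix $X=\Phi_1^tG$ has entries in $P$ and induces the isomorphism $M\to\coker\Phi_1^t$, so it is invertible by Nakayama's Lemma. Then $\Phi=G^{-1}=\Phi_1(X^t)^{-1}$ is as claimed.

Symmetric matrices lift along surjections of Artin algebras, and $B_p$ is versal, so $S_p$ is smooth. Now let $\Phi$ present $F_p$. Consider the deformation $\Phi+C$, where $C$ runs over the constant symmetric matrices. The map $(x,y,C)\mapsto\Phi(x,y)+C$ is a submersion, and the singular locus of the hypersurface $\det=0$ has codimension $3$ among symmetric matrices. By Sard's Theorem, the curve $\det(\Phi+C)=0$ is smooth for general $C$. The last assertion follows from (\ref{glue}).
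\end{proof}

\subsection{Simple singularities}
The first assertion below is a case of a known property of cubic rings; see \cite[Section 1]{DS}.

\begin{Lem}\label{types}
Let $R$ be the local ring of a simple singularity. A theta characteristic $M$ of $R$ is isomorphic to $R'=\End M$, and $R'$ has planar singularities. The rings which occur are those of Table \ref{tab}, and they have pairwise distinct conductors.
\end{Lem}

\begin{proof}
Choose $z\in\fm$ such that $R$ is free of rank $e\le3$ over $\C\{z\}$. Since $\omega_R=\Hom_{\C\{z\}}(R,\C\{z\})$, the space $M/zM$ has a non-degenerate symmetric form. The algebra $R'/zR'$ acts faithfully on it by self-adjoint operators, and both have dimension $e$. The only commutative algebra of dimension at most $3$ which is not generated by one element is $\C[u,v]/(u,v)^2$. For this algebra, the images of $u$ and $v$ would span an isotropic subspace, hence a line. But the self-adjoint operators with image in a given line form a space of dimension $1$, a contradiction. So $R'/zR'$ is generated by one operator, whose minimal polynomial has degree $e$. It follows that $R'$ is planar and that $M/zM$ is cyclic, whence $M\simeq R'$. Conversely, a Gorenstein ring $R'$ between $R$ and $\wt R$ satisfies $(R')^D=\omega_{R'}\simeq R'$.

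For $A_n\colon y^2=x^{n+1}$, the rings between $R$ and $\wt R$ are the $R[y/x^k]$ with $2k\le n+1$.

The singularity $D_n$ is the union of the line $x=0$ and a germ of type $A_{n-3}$. Since $R$ is Gorenstein, $\wt R/R$ has a simple socle. So every $R'\ne R$ contains the unique overring of colength $1$, which is the ring of the transversal union of the line and the germ. Thus $R'$ is obtained from a partial normalization of the germ by adding the line, either disjointly or transversally at a point. In the second case, $R'$ is planar only if that point is smooth. This gives the rows for $D_n$.

Let $R$ be of type $E_n$ and $R'\neq R$. If $\dim R'/R=1$, then $\fm\simeq\omega_{R'}$ is a principal ideal of $R'$ of colength $2$, which is impossible because $R$ has multiplicity $3$. Hence $\delta(R')\le\delta(R)-2\le2$, and $R'$ has at most double points. This settles $E_6$, for which $\delta=3$. The ring $E_8$ has an element of order $3$, so $R'$ is not of type $A_4$. The ring $E_7$ has an element of orders $(2,1)$, so $R'$ is not of type $A_3$; and a non-local $R'$ contains the product $A_2\sqcup A_0$ of the rings of the branches. This leaves the rings in the table.

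Finally, two rings in the table with the same $R$ and the same $\delta$ have $\delta=1$, and their singular points involve different sets of branches.
\end{proof}

Thus, on a curve $W$ with simple singularities, the theta characteristics are the sheaves $\pi_*L$, where $\pi\colon W'\to W$ is given by a choice of types and $L^{\otimes2}\simeq\omega_{W'}$. There are finitely many of them. By (\ref{glue}) and Proposition \ref{planar}, each $S_p\to B_p$ is a finite map of smooth germs of the same dimension, hence it is flat.

\section{The finiteness of the set of theta hyperplanes}\label{sec3}

In this section $\cS$ is the stack over $H_g$. We first adapt to singular curves the infinitesimal computation by Wronskians of Nagaraj \cite{N}.

Let $W$ be irreducible. Let $G$ be a rank $1$ torsion-free sheaf, identified on the smooth locus with a square root of $\omega_W$; the same then holds for $G^D$. For sections $s=\sigma\sqrt{dz}$ of $G$ and $u=\tau\sqrt{dz}$ of $G^D$, set
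$$w(s,u)=(\sigma'\tau-\sigma\tau')\,dz^2 .$$
This quadratic differential on the smooth locus is zero only if $s$ and $u$ are linearly dependent. Choose smooth points $x_i$, local coordinates $z_i$ centered at them, and constants $\lambda_i$. Regluing small discs around the $x_i$ by $z_i\mapsto z_i+\lambda_it/z_i$, we get a \emph{Schiffer variation} $(W_t,G_t)$. It changes neither the curve nor the sheaf outside the discs. If $W$ is canonical, so is $W_t$ for small $t$.

\begin{Lem}\label{schiffer}
If $s\in H^0(G)$ extends to first order in $t$, then $\sum\lambda_i\,(w(s,u)/dz_i^2)(x_i)=0$ for every $u\in H^0(G^D)$.
\end{Lem}

\begin{proof}
Write the extension as $s+t\dot s$ outside the discs. The gluing shows that $\dot s$ extends to a section of $G(2\sum x_i)$, whose polar part at $x_i$ is that of $\lambda_i(\sigma'/z_i-\sigma/2z_i^2)\sqrt{dz_i}$. The residue at $x_i$ of $\dot su\in H^0(\omega_W(2\sum x_i))$ is $\frac12\lambda_i(\sigma'\tau-\sigma\tau')(0)$. These residues add up to zero.
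\end{proof}

\begin{Lem}\label{codim}
Over the irreducible curves with planar singularities, the locus of $\cS$ where $h^0=k\ge2$ has codimension at least $2k-3$.
\end{Lem}

\begin{proof}
Let $h^0(F)=k$. The kernel of $w$ on $\bigwedge^2H^0(F)$ meets the cone of decomposable vectors only in $0$. This cone has dimension $2k-3$, so $w$ has rank at least $2k-3$. Choose $2k-3$ points $x_i$ imposing independent conditions on the image of $w$. By Lemma \ref{schiffer}, no non-trivial combination of the corresponding Schiffer variations is tangent to the subspace $\Psi=0$ of a chart at $F$. The chart is smooth, and the assertion follows.
\end{proof}

\begin{Prop}\label{which}
Let $W\in H_g$.
\begin{itemize}
\item[(i)] Every theta hyperplane of $W$ is given by $s^2$, for a non-zero section $s$ of an odd theta characteristic.
\item[(ii)] If $h^0(F)=1$ and all the $F_p$ are smoothable, then $H_F$ is a theta hyperplane.
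\item[(iii)] If $W$ is irreducible with planar singularities, then the converse of (i) holds.
\end{itemize}
\end{Prop}

\begin{proof}
For (i), take a smoothing along which the hyperplane is a limit. Apply Lemmas \ref{limit} and \ref{skew}, and scale the section on the generic fiber so that it has a non-zero limit. In (ii), $F$ is a limit of theta characteristics of curves of $H^0_g$, and its section extends by Lemma \ref{skew}.

For (iii), let $U$ be a chart at an odd $F$, set $h=h^0(F)$ and consider:
\begin{equation}\label{inc}
I=\{(u,[s])\in U\times\Ps^{h-1}\mid\Psi(u)s=0\}.
\end{equation}
Since $s^t\Psi s=0$, the space $I$ is locally defined by $h-1$ equations. So its components have dimension at least $\dim U$. By Lemma \ref{codim}, the part of $I$ where $h^0=k\ge3$ has dimension at most $\dim U-(2k-3)+(k-1)<\dim U$. Hence the part where $h^0=1$ is dense. By (ii) and Proposition \ref{planar}, the map $(u,[s])\mapsto(W_u,[s^2])$ sends this part into $J$, and so it sends $I$ into $J$.
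\end{proof}

We will use a classical fact. On a smooth connected curve of genus $\gamma$, a line bundle of even degree at most $2\gamma-2$ has a non-effective square root. Otherwise a translate of the theta divisor would contain all the $2$-torsion points. This is impossible, because the doubles of the translates of $\Theta$ by these points span $|2\Theta|$, which has no base points.

\begin{Prop}\label{nonsimple}
A l.c.i.\ canonical curve $W$ with a non-simple singularity is not theta-generic.
\end{Prop}

\begin{proof}
\emph{First Step: all the singularities are planar.} Let $p$ be non-simple, of multiplicity $e$. Let $\Delta$ be the divisor of degree $e$ on $W^\nu$ defined by $\fm=(x,y)$. By \cite[II.8]{BHPV}, either $e\ge4$, or $e=3$ and in suitable coordinates the equation lies in $(y,x^2)^3$. In the second case $y/x^2$ is integral over $\cO_{W,p}$, so $y$ vanishes on $2\Delta$.

Choose a theta characteristic $N$ of $W^\nu$ with $h^0(N)=0$. Then $h^0(N(\Delta))=e$. The equations
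$$\Res_p(xs^2)=\Res_p(ys^2)=0$$
define an infinite subset of $\Ps H^0(N(\Delta))=\Ps^{e-1}$, since the second one is trivial when $e=3$. Let $s$ be in this subset. We have $\Res_p(as^2)=0$ for $a\in\fm^2$, because $as^2$ is regular, and for $a=1$, by the Residue Theorem. Hence it holds for all $a\in\cO_{W,p}$.

Let $G\subset\nu_*N$ be defined at $p$ by $\Res_p(us)=0$. It contains $\nu_*N(-\Delta)$, so it is an $\cO_W$-submodule, and it has colength $1$ because $s$ has a pole. We have $\fm s\subset G_p$. So there is a sheaf $F$ with stalk $G_p+\C s$ at $p$, equal to $\nu_*N$ elsewhere. By construction $F\cdot F\subset\omega_W$ and $\chi(F)=0$. Therefore the inclusion $F\subset F^D$ is an equality. Since $H^0(G)=0$, we have $H^0(F)=\C s$. By Propositions \ref{planar} and \ref{which}(ii), $s^2$ gives a theta hyperplane. Now $s^2$ determines $s$ up to a sign on each component, so we get infinitely many theta hyperplanes.

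\smallskip
\noindent\emph{Second Step: the reduction of the non-planar case.} Let $(W,p)\subset\C^n$, with $n\ge3$, be defined by $\varphi_1,\dots,\varphi_{n-1}\in\fm^2$. Let $Q_1,Q_2$ be general quadratic forms in $x_1,x_2,x_3$, and consider the deformation:
$$\varphi_1+tQ_1,\qquad\varphi_2+tQ_2,\qquad\varphi_i+tx_{i+1}\quad(3\le i\le n-1).$$
For small $t\ne0$, the tangent cone at the origin consists of four general lines of $\C^3$. Its Hilbert function is $1,3,4,4,\dots$, so in suitable coordinates the local ring is:
\begin{equation}\label{four}
\textstyle R=\{(a_i)\in\prod_{i=1}^4\C\{t_i\}\mid a_1(0)=\dots=a_4(0),\ \sum a_i'(0)=0\}.
\end{equation}
Being theta-generic is an open condition, since $J\to H_g$ is proper. By local versality, we may therefore assume that $W$ has only one singular point $p$, with local ring (\ref{four}).

The form $\eta=(dt_i/t_i^2)$ generates $\omega_{W,p}$. If $a\in\fm$, the residues of $a\eta$ are the numbers $a_i'(0)$. Since $\omega_W$ is very ample, every vector of $\C^4$ with sum zero is the vector of residues of a global section of $\omega_W$. By the Residue Theorem, the four branches lie on the same component. So $W$ is irreducible.

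\smallskip
\noindent\emph{Third Step: a pencil of theta characteristics.} Let $\Delta$ be the sum of the four points over $p$. Choose $N$ on $W^\nu$ with $N^{\otimes2}=\omega_{W^\nu}(\Delta)$ and $h^0(N(-\Delta))=0$. In the basis $\sqrt{dt_i/t_i}$, the residue form on $N|_\Delta=\C^4$ is the sum of the squares. The space $H^0(N)$ embeds in $\C^4$ as an isotropic plane $\Lambda_0$. Let $\Lambda$ be an isotropic plane of the other ruling, and let $F_\Lambda\subset\nu_*N$ be the sheaf of sections whose value on $\Delta$ lies in $\Lambda$. Again $F_\Lambda\cdot F_\Lambda\subset\omega_W$ and $\chi(F_\Lambda)=0$, so $F_\Lambda$ is a theta characteristic. The space $H^0(F_\Lambda)=\Lambda\cap\Lambda_0$ is a line, which determines $\Lambda$. So the hyperplanes $H_{F_\Lambda}$ are distinct, and it suffices to show that $(F_\Lambda)_p$ is smoothable for general $\Lambda$.

Let $(u_i),(v_i)$ be a basis of $\Lambda$. For general $\Lambda$ the four points $(u_i:v_i)\in\Ps^1$ are distinct, because $\Lambda$ is the graph of $\sqrt{-1}$ times an orthogonal $2\times2$ matrix with non-zero entries. Let $\varphi(u,v)$ be a quartic form vanishing at these points. Parametrize the four lines $\varphi=0$ by $(u,v)=(u_i\tau_i,v_i\tau_i)$, and set $t_i=\tau_i^2$. The forms of degree $1$, of degree $2$ and of degree at least $3$ restrict respectively to $\Lambda$, to the vectors with sum zero, and to the whole of $\C^4$. Hence the even part of $\C\{u,v\}/(\varphi)$ is $R$, and the odd part is isomorphic to $(F_\Lambda)_p$. Thus $\varphi\colon\C^2/\{\pm1\}\to\C$ is a smoothing of $(W,p)$. Its relative dualizing sheaf is trivial, and the module of odd functions is reflexive and self-dual under multiplication. As in Lemma \ref{limit}, this module is a family of theta characteristics, and it extends $(F_\Lambda)_p$.
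\end{proof}

Recall that, in a locally versal family with planar singularities, the singular curves other than those with a single node have codimension at least $2$. A canonical curve with a single node is irreducible, because a separating node is a base point of $\omega$.

\begin{Prop}\label{three}
Let $W$ be a canonical curve with simple singularities. If an odd theta characteristic $F$ has $h=h^0(F)\ge3$, then $W$ is not theta-generic.
\end{Prop}

\begin{proof}
A chart $U$ at $F$ is smooth and finite over a neighbourhood of $W$ in $H_g$. Hence the reducible curves have codimension at least $2$ in $U$. By Lemma \ref{codim}, so does the locus where $h^0\ge3$. Let $v$ be the vector of the signed Pfaffians of order $h-1$ of $\Psi$. It vanishes exactly on this locus, and elsewhere it spans the kernel of $\Psi$.

The closure $I^0\subset U\times\Ps^{h-1}$ of the graph of $[v]$ is the blow-up of the ideal generated by the entries of $v$. If its fiber over $0$ were finite, then $I^0\to U$ would be an isomorphism, because $U$ is normal. The ideal would be principal, and since $v(0)=0$ it would vanish on a divisor, a contradiction. So the fiber is an infinite subset of $\Ps H^0(F)$. As for (\ref{inc}), the map $(u,[s])\mapsto(W_u,[s^2])$ sends $I^0$ into $J$. It has finite fibers on $\Ps H^0(F)$, so $W$ has infinitely many theta hyperplanes.
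\end{proof}

\section{The number of theta hyperplanes of a general curve}\label{sec4}

\begin{Prop}\label{general}
Let $W$ be a general irreducible canonical curve with given simple singularities.
\begin{itemize}
\item[(i)] Every theta characteristic $F=\pi_*L$ has $h^0(F)\le1$, and a non-zero section of $L$ vanishes at no point lying over $\Sing W$.
\item[(ii)] The map $F\mapsto H_F$ is a bijection from the odd theta characteristics to the theta hyperplanes of $W$, and it preserves types.
\end{itemize}
\end{Prop}

\begin{proof}
(i) Let $\Sigma\subset H_g$ be the locus of irreducible curves with the given singularities. Rank $1$ torsion-free sheaves with $\chi=0$ on these curves form a bounded family \cite{AK}. So (i) defines a constructible subset of $\Sigma$, and it suffices to show that it meets every non-empty Euclidean open set $\Omega\subset\Sigma$.

For $W\in\Omega$, let $G$ run over the sheaves $\pi_*L$ and $\pi_*(\fm_qL)$, where $\pi_*L$ is a theta characteristic $F$ and $q\in W_F$ lies over $\Sing W$. Choose $W\in\Omega$ for which the finite sum $\sum h^0(G)$ is minimal. Along a Schiffer variation, the sheaves $G_t$ are exactly the corresponding sheaves of $W_t$. By semicontinuity and minimality, each $h^0(G_t)$ is constant for small $t$. So all the sections of $G$ extend. Applying Lemma \ref{schiffer} at every smooth point, we see that any section of $G$ and any section of $G^D$ are linearly dependent. Hence $h^0(G)>0$ implies $h^0(G^D)\le1$.

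For $G=F$ this gives $h^0(F)\le1$. For $G=\pi_*(\fm_qL)$ we have $\chi(G)=-1$, that is $h^0(G^D)=h^0(G)+1$, and so $h^0(G)=0$.

(ii) The map is well defined and surjective, by (i) and Proposition \ref{which}. Let $F=\pi_*L$ have type $R'$ at $p$, and let $s$ be its section. By (i), $s^2$ generates $\omega_{R'}$. So it has a pole of order $c_q(R')$ on the branch $q$, whereas a generator of $\omega_R$ has a pole of order $c_q(R)$. Thus $H_F$ has type $R'$. By Lemma \ref{types}, $H_F$ determines $W_F$. It also determines $L=\cO_{W_F}(\Delta)$, where $2\Delta$ is the divisor cut by $H_F$ on the smooth locus of $W$.
\end{proof}

It remains to count odd line bundles on the partial normalizations. The result and the method are those of \cite[Section 2]{Ha}.

\begin{Lem}\label{harris}
Let $W'$ be an irreducible curve with simple singularities, whose normalization $W^\nu$ has genus $\wt g$. Let $\beta$ and $\eps$ be the sum and the product of the corresponding invariants of its singular points. Then $\omega_{W'}$ has $2^{2\wt g+\beta}$ square roots, and $2^{\wt g+\beta-1}(2^{\wt g}-\eps)$ of them are odd.
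\end{Lem}

\begin{proof}
Let $\Delta=\sum c_qq$ be the conductor. The kernel of $\Pic W'\to\Pic W^\nu$ is the product of $(\C^*)^\beta$ and a vector group. So each of the $2^{2\wt g}$ square roots $N$ of $\omega_{W^\nu}(\Delta)$ is the pull-back of exactly $2^\beta$ square roots $L\subset\nu_*N$ of $\omega_{W'}$. The residue form on $N/N(-\Delta)$ is non-degenerate. The image $\Lambda_0$ of $H^0(N)$ and the image $\Lambda_L$ of $L$ are Lagrangian, and:
$$h^0(L)=h^0(N(-\Delta))+\dim(\Lambda_0\cap\Lambda_L).$$
Thus the parity of $L$ records to which of the two families of Lagrangians $\Lambda_L$ belongs.

Assume that some $c_q$ is odd. The change of sign on the branch $q$ permutes the $2^\beta$ sheaves $L$. It is an isometry of determinant $-1$, so it exchanges the two families. Hence half of the square roots are odd.

Assume that all the $c_q$ are even. The same formula holds for the theta characteristic $N(-\Delta/2)$ of $W^\nu$ and the Lagrangian $N(-\Delta/2)/N(-\Delta)$. This Lagrangian meets $\Lambda_L$ in codimension $d$, where $d$ is the colength in $\cO_{W'}$ of the ideal of functions vanishing on $\Delta/2$. So $h^0(L)\equiv h^0(N(-\Delta/2))+d$ modulo $2$, and there are $2^{\wt g+\beta-1}(2^{\wt g}-(-1)^d)$ odd square roots.

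We compare these two cases with the definition of $\eps$. The orders $c_q$ are:
$$\begin{array}{c|c|c|c|c|c|c}
A_{2k}&A_{2k-1}&D_{2k+1}&D_{2k}&E_6&E_7&E_8\\ \hline
2k&k,k&2,2k&2,k,k&6&5,3&8
\end{array}$$
When they are even, the contribution of the singularity to $d$ is $\lceil k/2\rceil$ in the first four cases, a basis being given by the $x^i$ with $0\le i<k/2$. It is $1$ for $E_6$ and $2$ for $E_8$. So $\eps=0$ if some $c_q$ is odd, and $\eps=(-1)^d$ otherwise.
\end{proof}

\section{The multiplicity and the local ring of a theta hyperplane}\label{sec5}

For a theta characteristic of type $R'$ at a simple singularity $p$, we now let $m(R')=m(F_p)$ denote the degree of $S_p\to B_p$. Proposition \ref{degrees} will show that this agrees with Table \ref{tab}.

\begin{Lem}\label{count}
In Lemma \ref{limit}, assume that $W$ has simple singularities, and let $F$ be a theta characteristic of $W$. Exactly $2^{1-\kappa(F)}\prod_pm(F_p)$ theta characteristics of the geometric generic fiber have limit $F$.
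\end{Lem}

\begin{proof}
By (\ref{glue}), the scheme $\wh\cS_F$ of this family is finite and flat of degree $\prod m(F_p)$ over $\C[[t]]$. Its generic fiber is \'etale. So, after a finite base change, it has exactly $\prod m(F_p)$ sections. By Grothendieck's Existence Theorem, a section is an isomorphism class of pairs consisting of a family $\mathcal F$ of theta characteristics and an isometry $\mathcal F|_W\simeq F$. The only isometries of $\mathcal F$ are $\pm1$, so each $\mathcal F$ with limit $F$ gives $2^{\kappa(F)-1}$ sections. By Lemma \ref{limit}, $\mathcal F$ is determined by its generic fiber.
\end{proof}

\begin{Prop}[cf.\ \cite{GZ}]\label{degrees}
The degrees $m(R')$ are those of Table \ref{tab}. For $R$ of type $A_n$ and $\dim R'/R=k$, the ring of the closed fiber of $S_p\to B_p$ is $H^*(\Gr(k,n+1),\C)$.
\end{Prop}

\begin{proof}
If $R'=R$, the module is free and deforms uniquely, so $m=1$.

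In the first two steps we write down a family of symmetric matrices $\Phi$ over an affine space $T$, with $\dim T=\dim B_p$. A tangent vector in the kernel of $\wh T\to S_p$ deforms the module trivially. So it satisfies $\dot\Phi=X\Phi_0+\Phi_0Y$ for some $X,Y$, where $\Phi_0$ is the matrix at the origin. In particular:
\begin{equation}\label{triv}
\dot\Phi_{ij}\text{ lies in the ideal generated by row $i$ and column $j$ of }\Phi_0.
\end{equation}
In each case (\ref{triv}) forces the tangent vector to be zero, as one sees by looking at the degrees of the entries. Since $S_p$ is smooth of dimension $\dim B_p$, we get $\wh T\simeq S_p$.

\smallskip
\noindent\emph{First Step: $A_n$.} Take the versal family $y^2=P(x)$, with $P$ monic of degree $n+1$. Let $a(x),b(x)$ be monic of degrees $k$ and $n+1-k$, and set:
$$\Phi=\begin{pmatrix}a&y\\y&b\end{pmatrix}.$$
Then $\coker\Phi_0=R[y/x^k]$, and the map to the base is $P=ab$. The ring of its closed fiber is generated by the coefficients of $a$ and $b$, with the relations given by $ab=x^{n+1}$. This is the usual presentation of $H^*(\Gr(k,n+1),\C)$, which has dimension $\binom{n+1}k$.

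\smallskip
\noindent\emph{Second Step: the first row for $D_n$.} Take the versal family $xy^2+2\lambda y=P(x)$, with $P$ monic of degree $n-1$. Let $a(x),b(x)$ be monic of degrees $k-1$ and $n-k-1$, and let $u,v\in\C$. For $k\ge2$ and for $k=1$ respectively, set:
$$\Phi=\begin{pmatrix}-x&u&v\\u&a&y\\v&y&b\end{pmatrix},\qquad
\Phi=\begin{pmatrix}-x-u^2&v-uy\\v-uy&b-y^2\end{pmatrix}.$$
The module $\coker\Phi_0$ has type $A_0\sqcup A_{n-1-2k}$. In both cases $\det\Phi=xy^2+2uvy-(xab+u^2b+v^2a)$, so the map to the base is given by:
$$\lambda=uv,\qquad xP+\lambda^2=(xa+u^2)(xb+v^2).$$
It is weighted homogeneous, and only the origin lies over the origin. So its local degree is the cardinality of a general fiber. A point of that fiber is given by a monic factor of degree $k$ of $xP+\lambda^2$ and a square root $u$ of its constant term. Hence the degree is $2\binom nk$.

\smallskip
\noindent\emph{Third Step: the remaining rows.} Consider an irreducible rational curve whose only singularity is $R$. It has genus $\delta=\delta(R)$. Lemmas \ref{harris} and \ref{count} give:
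\begin{equation}\label{total}
\textstyle\sum_{R'}2^{\beta(R')}m(R')=4^\delta .
\end{equation}
For $D_n$ with $n$ odd, $4^\delta=2^{n+1}$, and the types already treated contribute $2\sum_{0\le k<n/2}\binom nk=2^n$. The remaining type has $\beta=1$, so $m=2^{n-1}$. For $n$ even, $4^\delta=2^{n+2}$, and the types already treated contribute $4\sum_{0\le k<n/2}\binom nk+2\binom n{n/2}=2^{n+1}$. The two remaining types have $\beta=1$ and are exchanged by $y\mapsto-y$, so again $m=2^{n-1}$.

For $E_6$ and $E_8$, the rational curve has one theta characteristic of each type. The one of type $A_2$ is odd and the one of type $A_0$ is even. The invertible one is odd for $E_6$ and even for $E_8$. The numbers of odd and even theta characteristics of a smooth curve are $28,36$ in genus $3$ and $120,136$ in genus $4$. This gives $27,36$ and $120,135$.

For $E_7$, consider the plane quartic $y(y^2z-x^3)=0$. For the types $R$ and $A_1$, the dualizing sheaf of the partial normalization has odd degree on the line, so it has no square root. There is one theta characteristic of type $A_2\sqcup A_0$, which is odd, and one of type $A_0\sqcup A_0$, which is even. Both have $\kappa=2$. By Lemma \ref{count}, the degrees are $2\cdot28$ and $2\cdot36$. Finally, (\ref{total}) reads $2+56+2m(A_1)+72=256$, so $m(A_1)=63$.
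\end{proof}

\begin{proof}[Proof of Theorem 1]
Every theta hyperplane lies on some $\theta_f(W)$, so (ii) implies (i). Propositions \ref{nonsimple} and \ref{three} show that (i) implies (iii). Assume (iii), and fix $f$. By Lemmas \ref{limit} and \ref{skew}, each odd theta characteristic of the geometric generic fiber has an odd limit $F$, and its hyperplane tends to $H_F$. Lemma \ref{count} and Proposition \ref{degrees} give the formula for $[\theta_f(W)]$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem 2]
By Proposition \ref{general}, the theta hyperplanes of type $(R'_p)$ correspond bijectively to the odd square roots of $\omega_{W'}$, where $W'$ is the partial normalization with rings $R'_p$. They are counted by Lemma \ref{harris}. Since $W$ is irreducible, $\kappa(F)=1$ for all $F$, and Theorem 1 gives the multiplicities.
\end{proof}

\begin{Exa}
Let $W$ be a general irreducible curve of genus $5$ with one $D_4$ and one $A_4$, so that $\wt g=0$. It has $15$ theta hyperplanes. Four of them miss the triple point and have multiplicity $10$. Nine have contact $4$ with it, and each of the multiplicities $8,40,80$ occurs three times. Two have contact $6$, with multiplicities $12$ and $60$. The total is $40+384+72=496=N_5$.
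\end{Exa}

\subsection{The limit subscheme}
If $\theta_f(W)$ is independent of $f$, then $W$ is theta-generic. So the next theorem answers question (c) for all irreducible l.c.i.\ curves.

\begin{Thm}\label{scheme}
Let $W$ be an irreducible theta-generic l.c.i.\ canonical curve. Then $\theta_f(W)$ is independent of $f$ if and only if both the following conditions hold:
\begin{itemize}
\item[(i)] the hyperplanes $H_F$, for $F$ odd, are pairwise distinct;
\item[(ii)] for every odd $F$, with section $s$, all the stalks of $F/\cO_Ws$ are cyclic.
\end{itemize}
In this case, the local ring of $\theta_f(W)$ at $H_F$ is the tensor product of the rings of the closed fibers of the maps $S_p\to B_p$.
\end{Thm}

\begin{proof}
Let $B\subset H_g$ be a neighbourhood of $W$ consisting of irreducible theta-generic l.c.i.\ curves. The relative compactified Jacobian of sheaves with $\chi=0$ is proper over $B$, by \cite{AK}. Let $S^-$ be the odd part of the fixed scheme of $F\mapsto F^D$. It is obtained from the odd part of $\cS$ by forgetting the isometries $\pm1$, so it has the same complete local rings. Thus $S^-$ is smooth, and it is finite and flat of degree $N_g$ over $B$. By Theorem 1 and Lemma \ref{skew}, $F\mapsto H_F$ is a morphism:
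$$\psi\colon S^-\longrightarrow B\times\Pd .$$

\noindent\emph{First Step: the fiber $\psi_W$ is a closed embedding if and only if (i) and (ii) hold.} We compute the kernel of the differential of $\psi_W$ at $F$. Set $V=(\cO_Ws)^D/\cO_Ws$ and $Q=F/\cO_Ws$. These sheaves have finite length, and we identify them with their spaces of sections. The form $\sum_x\Res_x(uv)$ on $V$ is non-degenerate, and $Q$ is a Lagrangian submodule.

A vector of the kernel is a deformation $F'$ of $F$ over $\C[t]/(t^2)$, on the constant curve, whose section $s'$ can be scaled so that $s'^2=s^2$. Sending $s'$ to $s$ identifies the rational sections of $F'$ isometrically with those of the constant deformation. Then $F'/\cO s'$ becomes a first order deformation of the Lagrangian submodule $Q\subset V$. Conversely, the inverse image of such a deformation of $Q$ is a deformation $F'$ as above. Moreover, since $h^0(F)=1$, a trivialization of $F'$ sends $s'$ to a scalar multiple of $s$. So $F'$ is trivial only if the deformation of $Q$ is constant.

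The kernel is therefore the space of skew-symmetric $\cO_W$-linear maps $Q\to V/Q=\Hom_\C(Q,\C)$. This is the dual of $\bigwedge^2_{\cO_W}Q$, and it vanishes exactly when the stalks of $Q$ are cyclic. The claim follows, and it holds equally for every curve of $B$.

\smallskip
\noindent\emph{Second Step: $\theta_f(W)$ is independent of $f$ if and only if $\psi_W$ is a closed embedding.} If $\psi_W$ is a closed embedding, so is $\psi$ over a neighbourhood of $W$. By flatness, $\theta_f(W)$ is the image of $\psi_W$ for every $f$. Its local rings are given by (\ref{glue}).

Conversely, assume that $\theta_f(W)$ is independent of $f$. The closure of the graph of the rational map $B\dashrightarrow\Hilb_{N_g}\Pd$ then has a single point over $W$. By Zariski's Main Theorem the map is regular, after shrinking $B$. Let $Z\subset B\times\Pd$ be the corresponding flat family. The map $\psi$ factors through $Z$, because it does over $H_g^0$ and $S^-$ is reduced. Pushing forward to $B$, we get a homomorphism $\cO_Z\to\cO_{S^-}$ of vector bundles of rank $N_g$. It is an isomorphism at $b\in B$ exactly when $\psi_b$ is a closed embedding.

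This is the case for the smooth curves of $B$. It is also the case for a general curve with one node: by Proposition \ref{general}, condition (i) holds and $F/\cO s$ has length at most $1$ at the node. So the determinant of the homomorphism is invertible outside a subset of codimension $2$. Hence it is invertible everywhere, and $\psi_W$ is a closed embedding.
\end{proof}

\begin{proof}[Proof of Theorem 3]
By Proposition \ref{general}, condition (i) of Theorem \ref{scheme} holds, and the stalk of $F/\cO_Ws$ at a singular point is $R'/R$. The stalks at smooth points are cyclic. At a double point, $R'/R$ is generated by $y/x^k$. So (ii) holds if $W$ has only double points, and Proposition \ref{degrees} gives the local rings. If $g=3$, then $F/\cO_Ws$ is a submodule of $(\cO_Ws)^D/\cO_Ws\simeq\cO_{W\cap H_F}$. Since $H_F$ is a line, (ii) holds again.

Assume that $g\ge4$ and that $W$ has a triple point $p$. It suffices to find an odd $F$ such that $F_p$ needs three generators. By Lemma \ref{harris}, there is an odd $F$ of a given type unless $\wt g=0$ and $\eps=1$. Every simple singularity has a type with $\delta(R')=1$, and then $\eps(R')\ne1$. So, if $\wt g>0$ or if $W$ has another singular point, there is an odd $F$ with $F_p=\wt R$, and this module needs three generators.

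Otherwise $\delta(R)=g\ge4$, and $p$ is of type $D_n$ with $n\ge6$, or $E_7$, or $E_8$. We choose a type with $\delta(R')=1$. For $D_n$ we take $k=\lfloor n/2\rfloor-1\ge2$ in its first row; the $3\times3$ matrix $\Phi_0$ of Proposition \ref{degrees} is a minimal presentation. For $E_7\colon y(y^2-x^3)=0$ we take $A_1$, and for $E_8\colon y^3=x^5$ we take $A_2$. In both cases $y/x\in R'$, so $R'/\fm R'=R'/xR'$ has dimension $3$.
\end{proof}

\section{Theta-generic curves which are not l.c.i.}\label{sec6}

We use cones over hyperplane sections of canonical curves. These singularities and their moduli appear in Stevens' work on smoothability \cite[Section 4]{St}; see also \cite{X}, where the Wahl map is applied to them. We need two known facts. A smooth canonical curve $C\subset\Ps^{h-1}$ satisfies $h^0(N_C(-1))=h+\operatorname{corank}\Phi_C$, where $\Phi_C$ is its Wahl map \cite{W}. The Wahl map of a general curve of genus $10$ is surjective \cite{CHM}.

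\begin{proof}[Proof of Theorem 4]
\emph{First Step: the singularities.} Fix a hyperplane $\Pi\subset\Ps^9$. For a general canonical curve $C\subset\Ps^9$ of genus $10$, the set $\Gamma=C\cap\Pi$ consists of $18$ points in linearly general position. The curves $C$ form a family of dimension $27+99=126$. The tangent space to the fiber of $C\mapsto\Gamma$ is $H^0(N_C(-1))$, which has dimension $10$. Hence, up to projectivities of $\Pi$, the sets $\Gamma$ depend on at least $126-10-80=36$ parameters.

The affine cone over $\Gamma$ is a hyperplane section of the affine cone over $C$, which is Gorenstein with an isolated singularity. So it is Gorenstein, and it is smoothed by translating the hyperplane. Its Hilbert function is $1,9,17,18,18,\dots$. Thus its local ring is:
$$R=\C\oplus V_1t\oplus V_2t^2\oplus t^3\wt R\ \subset\ \wt R=\textstyle\prod_{i=1}^{18}\C\{t_i\},$$
where $V_1,V_2\subset\C^{18}$ have dimensions $9$ and $17$. In particular $\delta(R)=17+9+1=27$. Any $17$ of the points impose independent conditions on quadrics, so $V_2=\{a\mid\sum\lambda_ia_i=0\}$ with all $\lambda_i\ne0$. Since $V_1\cdot V_1\subset V_2$, the space $V_1$ is Lagrangian for the form $\sum\lambda_ia_ib_i$.

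The group of the substitutions $t_i\mapsto a_it_i+b_it_i^2$ has dimension $36$, and acts on the subalgebras of $\wt R/t^3\wt R$. If a vector field $(at+bt^2)\partial_t$ preserves $R$, then $aV_1\subset V_1$ and $bV_1\subset V_2$. The first condition forces $a$ to be a scalar, because $\Gamma$ is in linearly general position. The second one means that $b\in V_1^\perp=V_1$. So the stabilizer of $R$ has dimension at most $10$, and its orbit has dimension at least $26$.

\smallskip
\noindent\emph{Second Step: the curves.} Take a smooth curve of genus $\wt g=g-27$ with $18$ marked points. Glue the points by a subring of $\wt R$ lying in one of these orbits. We get an irreducible Gorenstein curve $W$ of genus $g$ with a smoothable singularity. It is not a double cover of $\Ps^1$, as it has a point with $18$ branches. Hence $\omega_W$ is very ample \cite[Theorem 1.6]{Hr}, and the canonical model of $W$ lies in $H_g$.

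The curve $W$ has finitely many automorphisms. It determines the pointed normalization, the projective class of $\Gamma$ and the subring, up to finitely many choices. So the number of moduli of these curves is at least:
$$(3\wt g-3+18)+36+26=3g-4.$$
Their canonical models therefore contain a dense open subset $\Sigma$ of an irreducible divisor of $H_g$. Every component of $J$ dominates $H_g$ and has dimension $\dim H_g$. Hence the part of $J$ lying over $\Sigma$ has dimension at most $\dim H_g-1=\dim\Sigma$, and its general fiber is finite.
\end{proof}

\end{document}
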